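\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{center}
{\Large\bf Static Stars and Vacuum Energy:\\[4pt]
Buchdahl's Inequality and Minimal Density}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study static spherical stars made of an arbitrary perfect fluid, including the back reaction of the Boulware vacuum energy of 2-dimensional massless scalar fields. We prove that neither a horizon nor a divergence of pressure appears at a macroscopic radius if the density is bounded. Large stars exist outside a small core for every position of the surface beyond Buchdahl's limit, even below the neck that replaces the horizon. We find the least density that they need, and show that the incompressible fluid is optimal among all fluids. Near the neck the sharp bound is $8\pi G\,m_{\max}\geq 48\,g^2/B(\frac16,\frac12)^2$, where $g$ is the acceleration of the surface. We also find a monotonic quantity which extends Buchdahl's inequality non-perturbatively. It shows that a finite violation of the limit $8/9$ by a large star requires curvature far above the cutoff scale near the center. For a class of regularizations of the vacuum energy at the origin, including the usual cutoff, large regular stars obey the classical limit.
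\end{abstract}

\tableofcontents

\section{Introduction}

How compact can a static star be? In general relativity, the ratio of the Schwarzschild radius to the radius $R$ of a perfect-fluid star is at most $8/9$ if the density does not increase outward \cite{Buchdahl}. It is at most $12\sqrt2-16$ if the density is merely non-negative \cite{Bondi,KS}. Negative energy can remove both bounds \cite{Bondi,Bilayer}, and the vacuum of a quantum field is a natural source of it.

A common model takes the vacuum energy from 2-dimensional massless scalars \cite{DFU}, and is also known as the Polyakov approximation. It has a cutoff length $\sqrt\alpha$, and its back reaction turns the Schwarzschild horizon into a ``neck'', a local minimum of the radius \cite{Fabbri,HM1}. Ho and Matsuo \cite{HM} placed an incompressible fluid in this geometry. They argued by a local expansion that the pressure cannot diverge. They also found numerical solutions which violate Buchdahl's inequality and extend down to $r\simeq\sqrt\alpha$. For a surface on the neck, the density had to be of order $1/\kappa\alpha$, where $\kappa=8\pi G$.

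Arrechea, Barcel\'o, Carballo-Rubio and Garay surveyed the constant-density solutions with the vacuum energy regularized at the origin, and suggested that there is no semi-classical Buchdahl limit \cite{ABCG1}. Their integrations with the usual cutoff gave no strictly regular ultracompact star, but they obtained such stars by fitting a regularization to each solution inside a core \cite{ABCG2}. More recently, Matsuo \cite{Matsuo} described the star as a classical incompressible fluid around a small core of negative energy. He determined this energy numerically and bounded it from below analytically, for surfaces not too close to the Schwarzschild radius. All these analyses of stars assume constant density.

In this paper we impose no equation of state, and we prove the following.
\begin{enumerate}
\item For any bounded density there is no horizon, and no divergence of pressure, at a finite radius above $\sqrt{2\alpha}$. An exact solution shows that this fails for unbounded density.
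\item Any star with non-increasing density satisfies
\begin{equation}
a_s\leq\frac89\Big(R+\frac\alpha R\Big)+\cB\ ,
\label{intro}
\end{equation}
where $a_s/2G$ is the mass inside the surface. The local quantity $\cB$ may be evaluated on any interior sphere with $r\geq2\sqrt\alpha$. On the smallest such sphere it is $O(\sqrt\alpha)$, unless the curvature is far above $1/\alpha$.
\item For each fixed regularization in a class containing the usual cutoff, regular stars with non-increasing density satisfy $a_s\leq\frac89R+\text{const}$, whatever their central pressure. These models therefore do have a Buchdahl limit.
\item If the core is unrestricted, large stars exist for every position of the surface beyond Buchdahl's limit. We find sharp lower bounds on their maximal density and on $\cB$, both saturated by the incompressible fluid. Near the neck the constants are obtained in closed form.
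\end{enumerate}
The first three results involve no expansion in $\alpha$. The fourth concerns the limit in which the star is much larger than its core.

Section~\ref{sec:model} sets up the equations. The first result is proved in Section~\ref{sec:horizon}, the next two in Section~\ref{sec:Buchdahl}, and the last in Section~\ref{sec:density}. Their meaning and scope are discussed in Section~\ref{sec:conclusion}.

\section{The model}\label{sec:model}

We consider the equation $G_{\mu\nu}=\kappa(T^m_{\mu\nu}+T^\Omega_{\mu\nu})$ for the metric
\begin{equation}
ds^2=-e^{2\rho(\ell)}dt^2+d\ell^2+r^2(\ell)\,d\Omega^2\ .
\end{equation}
The proper distance $\ell$ increases outward, and a dot denotes $d/d\ell$. The fluid has density $m\geq0$ and isotropic pressure $P\geq0$. The density may be any piecewise $C^1$ function of $\ell$, while $r$ and $\rho$ are $C^1$ and piecewise $C^2$.

The density and the pressures of the Boulware vacuum are \cite{DFU,HM,ABCG2}
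\begin{equation}
\kappa m^\Omega=\eps(2\ddot\rho+\dot\rho^2)\ ,\qquad
\kappa P^\Omega_r=-\eps\dot\rho^2\ ,\qquad
\kappa P^\Omega_\perp=-(\eps-\delta)\dot\rho^2\ ,
\end{equation}
where $\eps=\eps(r)$ and $\delta=-\frac r2\,d\eps/dr$. This tensor is conserved for any $\eps(r)$. Except in Section~\ref{sec:regular}, we use the model of Ref.~\cite{HM} with $N$ scalar fields,
\begin{equation}
\eps=\delta=\frac{\alpha}{r^2}\ ,\qquad \alpha=\frac{\kappa N}{24\pi}\ .
\label{Polyakov}
\end{equation}
The components of the Einstein equation are
\begin{align}
1-\dot r^2-2r\ddot r&=\kappa r^2(m+m^\Omega)\ ,\label{tt}\\
\dot r^2+2r\dot r\dot\rho-1&=\kappa r^2(P+P_r^\Omega)\ ,\label{rr}\\
\ddot r/r+\ddot\rho+\dot\rho^2+\dot r\dot\rho/r&=\kappa(P+P_\perp^\Omega)\ .\label{thth}
\end{align}
They imply $\dot P=-(m+P)\dot\rho$. In terms of
\begin{equation}
p=\dot r\ ,\qquad q=r\dot\rho\ ,\qquad y=p+q\ ,\qquad D=r\frac{d}{d\ell}\ ,
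\end{equation}
we have $r^2\ddot\rho=Dy-Dp-pq$, and the three equations become
\begin{align}
\kappa Pr^2&=y^2-1-(1-\eps)q^2=p^2-1+2pq+\eps q^2\ ,\label{eqP}\\
Dy&=y^2-1-(2-\delta)q^2\ ,\label{eqy}\\
2(1-\eps)Dp&=(1+2\eps)(1-p^2)-\kappa mr^2-2\eps pq+\eps(1-2\delta)q^2\ .\label{eqp}
\end{align}
For $\eps<1$, eq.~\eqref{eqP} prevents $y$ from changing sign. Since $y=1$ at infinity,
\begin{equation}
y\geq\sqrt{1+(1-\eps)q^2}\ .
\label{ypos}
\end{equation}

For the model \eqref{Polyakov} it is useful to replace $p$ by\footnote{The combination $r^2/2+\alpha\rho$ is analogous to the fields that simplify 2-dimensional dilaton gravity \cite{RST}.}
\begin{equation}
w=\frac1r\frac{d}{d\ell}\Big(\frac{r^2}2+\alpha\rho\Big)=p+\eps q=y-(1-\eps)q=(1-\eps)p+\eps y\ .
\label{defw}
\end{equation}
By \eqref{ypos}, $w$ is positive even where $p$ is negative. Using $D\eps=-2\eps p$, we find
\begin{align}
2Dw&=1-w^2-\kappa mr^2-\eps(1-\eps)q^2\ ,\label{eqw}\\
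\kappa Pr^2&=w^2-1+(1-\eps)q(w+p)\ ,\label{Pw}\\
D[(1-\eps)q]&=\tfrac12\kappa r^2(m+3P)-q\left[(1-\eps+\eps^2)q+(1-\eps)w\right]\ .\label{eqq}
\end{align}

The surface $\ell=\ell_s$, where $P=0$, is specified by its radius $R$ and its proper acceleration $g=\dot\rho(\ell_s)>0$:
\begin{equation}
q_s=gR\ ,\qquad y_s=\sqrt{1+(R^2-\alpha)g^2}\ ,\qquad p_s=y_s-gR\ .
\label{surface}
\end{equation}
It lies above, on or below the neck ($p_s>0$, $=0$ or $<0$) according as $\alpha g^2<1$, $=1$ or $>1$. The exterior enters only through \eqref{surface}. We write $a_s=R(1-p_s^2)$, so that $a_s/2G$ is the Misner--Sharp mass at the surface.

The model \eqref{Polyakov} degenerates at $r=\sqrt\alpha$, so a core has to be excluded. By a \emph{star} we mean a solution which, followed inward from the surface, reaches a given radius $r_c\geq2\sqrt\alpha$. We stop at the first such sphere, so that $\eps\leq1/4$ throughout. We do not assume that $r$ is monotonic, and we assume nothing about the inside of the core.

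\section{Absence of horizon}\label{sec:horizon}

We first extend the finiteness of the pressure \cite{HM} to general fluids.

\medskip\noindent
\emph{Consider a solution on $\ell_0<\ell\leq\ell_s$, where $\ell_0\geq-\infty$, with $m$ bounded and $P$ not identically zero. If $r$ stays in a compact subinterval of $(\sqrt{2\alpha},\infty)$, then $\ell_0$ is finite, and $\rho$ and $P$ are bounded.}
\medskip

From now on a prime denotes the inward derivative $-D=d/d\tau$, with $\tau=0$ at the surface. Let $k_1,k_2,\dots$ be positive constants. By \eqref{ypos}, $|p|$ and $|q|$ are at most $3y$, so that $|y'|\leq k_1y^2$. Since $\eps(1-2\eps)$ has a positive lower bound, substituting $q=y-p$ in \eqref{eqp} gives $p'\leq-k_2y^2+k_3(|p|y+1)$. The bounded ratio $\theta=p/y$ therefore obeys $\theta'\leq-k_2y+k_4(|p|+1)$. With $k=k_4^2/2k_2$,
\begin{equation}
(r^k\theta)'=r^k\Big(\theta'-\frac{kp^2}{y}\Big)\leq r^k\Big(k_4-\frac{k_2}{2}y\Big)\ .
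\end{equation}
As $r^k\theta$ is bounded, integration gives
\begin{equation}
\int_0^\tau y\,d\tau\leq k_5(1+\tau)\ .
\label{inty}
\end{equation}
We have $|(\log y)'|\leq k_1y$ and $(\log re^\rho)'=-y$. Hence $y$, $\rho$ and $P$ are bounded if the range of $\tau$ is finite.

Suppose that the range is infinite. Eq.~\eqref{eqq} preserves $q\geq0$ outward. If $q<0$ somewhere, then $q<0$ and $p>1$ at all deeper points, and $r$ leaves the compact interval. So $q\geq0$ everywhere, and $(Pe^\rho)'=me^\rho q\geq0$. Since $re^\rho$ decays at least as fast as $e^{-\tau}$, the pressure grows at least as fast as $e^\tau$, and $y$ as $e^{\tau/2}$. This contradicts \eqref{inty} and completes the proof.

The bound on the density cannot be dropped. Eqs.~\eqref{eqP}--\eqref{eqp} have an exact solution with constant radius $r=R>\sqrt{2\alpha}$:
\begin{gather}
q=\frac{\cot\varphi}{\sqrt{1-\eps}}\ ,\qquad e^\rho\propto(\sin\varphi)^{1/(1-\eps)}\ ,\qquad \varphi=\sqrt{1-\eps}\;\frac{\ell-\ell_0}{R}\ ,\\
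\kappa PR^2=\eps q^2-1\ ,\qquad m=\frac{2}{\kappa R^2}+(1-2\eps)P\ .
\end{gather}
It joins the exterior at the neck, where $\eps q^2=1$. At the finite depth $\ell=\ell_0$, $e^\rho$ vanishes and $P$ diverges.

\section{Buchdahl's inequality}\label{sec:Buchdahl}

\subsection{Classical bounds}

For $\alpha=0$, Buchdahl's inequality $a_s\leq8R/9$ reads $p_s\geq1/3$. Equivalent forms are $gR\leq4/3$, $y_s\leq5/3$ and $y_s-2p_s\leq1$. Bondi's inequality reads $y_s\leq3$, and the level sets of $y$ are the parabolas used in his proof \cite{Bondi,KS}. Both inequalities rely on the positivity of the total density, which is lost in the semi-classical theory. Eq.~\eqref{eqw} provides a substitute, because there the vacuum term has the same sign as the matter term.

\subsection{Monotonic quantities}\label{sec:mono}

Let $v=y-2w$ and $n=w^2-1+\frac13\kappa mr^2$. With the notation $f_+=\max(f,0)$, define
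\begin{equation}
\cB=re^{\eps}\max\Big\{0,\ n,\ \frac{v_+^2-1}{6}\Big\}\ ,\qquad
\cC=re^{\eps}\max\Big\{0,\ w^2-1,\ \frac{y^2-9}{24}\Big\}\ .
\end{equation}
For a classical incompressible fluid around a point mass $M_c$, one has $rn=-2GM_c$. Thus $\cB$ and $\cC$ can be viewed as measures of negative mass in the interior.

\medskip\noindent
\emph{In every star, $\cC$ is non-increasing outward. If $m$ is non-increasing outward, so are $\cB$ and $re^\eps n_+$.}
\medskip

Let $h$ denote the maximum in either definition. It is piecewise Lipschitz, and its jumps are downward. Almost everywhere, its derivative is that of any entry attaining the maximum. Since $D\log(re^\eps)=(1-2\eps)p$, we have to show that
\begin{equation}
Dh\leq-(1-2\eps)\,p\,h\qquad\text{where } h>0\ .
\label{goal}
\end{equation}
It is enough to show $Dh\leq-wh$. Indeed, $w\geq(1-2\eps)p$ follows from \eqref{defw} when $p\geq0$, and from $w>0$ otherwise.

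We begin with $\cB$. If $h=n$, eq.~\eqref{eqw} gives
\begin{equation}
Dn=-wn-\tfrac23\eps q\,\kappa mr^2-\eps(1-\eps)wq^2+\tfrac13\kappa r^2Dm\ .
\label{eqn}
\end{equation}
For $q\geq0$ this is at most $-wn$. For $q<0$, eq.~\eqref{ypos} gives $p=y+|q|\geq\frac32|q|$. Eq.~\eqref{Pw} then gives $w\geq1$, so that $\frac13\kappa mr^2\leq n$. Hence $Dn\leq-(p-3\eps|q|)n\leq-(1-2\eps)pn$. This step used only $n>0$, so it also proves the claim about $re^\eps n_+$.

If $h=(v^2-1)/6$ with $v>1$, we use the identity
\begin{equation}
Dv=1-v^2+3n-\eps(2-\eps)q^2\ ,
\label{eqv}
\end{equation}
which follows from \eqref{eqy}, \eqref{eqw} and $y-w=(1-\eps)q$. As $n\leq h$, it gives $Dv\leq-3h$, that is, $Dh\leq-vh$. Moreover $w^2\leq1+h\leq v^2$, so $Dh\leq-wh$.

We turn to $\cC$. If $h=w^2-1$, eq.~\eqref{eqw} directly gives $Dh\leq-wh$. If $h=(y^2-9)/24$, put $W=\sqrt{1+h}$, so that $w\leq W\leq y/3$. Using $2-\eps\geq2(1-\eps)^2$ and $4yW\leq\frac23y^2+6W^2$, we obtain
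\begin{equation}
Dy\leq y^2-1-2(y-W)^2\leq-\tfrac13y^2-1+4W^2=-4h\ .
\end{equation}
Therefore $Dh\leq-yh/3\leq-wh$, and the proof is complete.

We now evaluate these quantities at the surface.

\medskip\noindent
\emph{Let $\cB$ and $\cC$ be evaluated on any sphere of the star. Every star satisfies}
\begin{equation}
(R^2-\alpha)g^2\leq8+\frac{24\,\cC}{R}\ ,
\label{Bondi}
\end{equation}
\emph{and every star with non-increasing density satisfies}
\begin{equation}
gR\leq\frac{4}{3-4\alpha/R^2}+\frac{6\cB}{R}\ ,\qquad
a_s\leq\frac89\Big(R+\frac\alpha R\Big)+\cB\ .
\label{Buch}
\end{equation}

Eq.~\eqref{Bondi} is just $y_s^2\leq9+24\,\cC/R$. For \eqref{Buch}, set $\eps=\alpha/R^2$ and regard $y_s$ as a convex function of $q_s$, with slope less than 1. Then $v_s=2(1-\eps)q_s-y_s$ has slope at least $1/2$, and equals 1 at $q_B=4/(3-4\eps)$. Monotonicity gives $v_s\leq1+3\cB/R$, hence $q_s\leq q_B+6\cB/R$.

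Next, $p_s=y_s-q_s$ is decreasing, and its slope is at least $-1/4$ for $q_s\geq q_B$. At $q_B$ it equals $(1-4\eps)/(3-4\eps)\geq\frac13-\frac43\eps$. Thus $\frac13-p_s\leq\frac43\eps+\frac32\cB/R$. The bound on $a_s$ follows from $1-p_s^2\leq\frac89+\frac23(\frac13-p_s)$.

\subsection{Curvature near the core}

These inequalities constrain the interior of any star that violates a classical bound. Define the local scale
\begin{equation}
\cK=\max\{(\dot r^2-1)/r^2,\ \dot\rho^2,\ \kappa m\}\ .
\end{equation}
We have $p^2+q^2\leq1+2r^2\cK$. Together with $w^2\leq\frac{17}{16}(p^2+q^2)$, $y^2\leq2(p^2+q^2)$ and $v_+\leq|q|$, this gives
\begin{equation}
\cB,\ \cC\ \leq\ \frac r{10}+4r^3\cK\ .
\label{BK}
\end{equation}

Suppose that the density is non-increasing and that $a_s/R$ exceeds $8/9$ by a fixed amount. Then $\cK$ is at least of order $R/r^3$ on every sphere with $2\sqrt\alpha\leq r\ll R$. It exceeds $1/\alpha$ out to a radius of order $(\alpha R)^{1/3}$, which is the core size estimated by dimensional arguments in Ref.~\cite{Matsuo}. If the surface is on or below the neck, eq.~\eqref{Bondi} gives, for any density profile and $r\leq R$,
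\begin{equation}
\cK\geq\frac1{96\,\alpha}\Big(\frac Rr\Big)^3\left[1-O(\alpha/R^2)\right]\ .
\label{neckK}
\end{equation}

The conclusion can also be stated in terms of curvature alone. Let $\cR$ be the largest modulus of the orthonormal components of the Riemann tensor, $(1-\dot r^2)/r^2$, $\ddot r/r$, $\dot r\dot\rho/r$ and $\ddot\rho+\dot\rho^2$. Eliminating $P$ between \eqref{rr} and \eqref{thth} gives $\eps\dot\rho^2\leq4\cR$, and then \eqref{tt} gives $\kappa m\leq8\cR$. At $r=2\sqrt\alpha$ we thus have $\cK\leq16\cR$. A star with non-increasing density that reaches this radius obeys
\begin{equation}
a_s\leq\frac89R+\sqrt\alpha\,\Big(1+512\,\alpha\cR\big|_{r=2\sqrt\alpha}\Big)\ .
\end{equation}
A finite violation of Buchdahl's limit therefore needs a curvature above $1/\alpha$ by a factor of order $R/\sqrt\alpha$ or more.

\subsection{Stars with a regular center}\label{sec:regular}

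Can a regularized vacuum energy provide such a core, if the central pressure is allowed to be arbitrarily high? In this subsection $\eps(r)$ is any $C^1$ function on $[0,\infty)$ with
\begin{equation}
0\leq\eps<1\ ,\qquad0\leq\delta\leq\tfrac12\ ,\qquad \eps,\ \delta=O(r^{-2})\quad(r\to\infty)\ .
\label{class}
\end{equation}
This includes the usual cutoff $\eps=\alpha/(r^2+d^2)$ with $d^2>\alpha$ \cite{PP,ABCG1}. At a regular center, $p\to1$ and $q\to0$.

\medskip\noindent
\emph{Every solution with a regular center has $y<12$ everywhere. If its density is non-increasing outward, then $a_s\leq\frac89R+b_0$, where the length $b_0$ depends only on the function $\eps(r)$.}
\medskip

Let $L=\max\{p,(y+1)/4\}$. We claim that
\begin{equation}
D\log L\leq\tfrac94\,\delta\,p=-\tfrac98D\eps\qquad\text{where }L\geq1\ .
\label{eqL}
\end{equation}
Suppose first that $L=p$. If $0\leq q\leq3p-1$, then $q(q-2p)\leq(3p-1)(p-1)\leq3(p^2-1)$. If $q<0$, then $|q|<p$ and \eqref{eqP} gives $p^2-1\geq p|q|$, so again $q(q-2p)\leq3(p^2-1)$. In both cases \eqref{eqp} gives $Dp\leq0$.

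Otherwise $y=4L-1$ and $q=\bar q+(L-p)$, where $\bar q=3L-1$ lies between $2L$ and $3L$. Eq.~\eqref{eqy} gives
\begin{align}
Dy&\leq-2(L-1)^2+\delta\bar q^2-2(2-\delta)\bar q(L-p)\notag\\
&\leq9\delta L^2-6L(L-p)\leq9\delta Lp\ .
\end{align}
This proves \eqref{eqL}. Thus $Le^{9\eps/8}$ cannot increase outward while $L\geq1$. Since $L=1$ at the center, $L\leq e^{9/8}$ everywhere, and $y<12$. By \eqref{ypos}, $|q|$ and $|p|$ are bounded as well.

In the rest of the proof, all constants depend only on $\eps(r)$. Choose $r_1$ so that $\eps q^2\leq1/2$ for $r\geq r_1$. There \eqref{eqP} gives $p(2y-p)\geq1/2$, so $p\geq1/48$ and $r$ is monotonic. We may assume $R\geq2r_1$, because $a_s\leq R$. Integrating \eqref{eqp} from $r_1$ to $2r_1$ bounds the integral of $m$, and hence its value at $2r_1$.

Now put $n_0=p^2-1+\frac13\kappa mr^2$ and $v_0=y-2p$. Eq.~\eqref{eqp} gives $d(rn_0)/dr\leq O(r^{-2})$. So $rn_0$ is bounded above for $r\geq2r_1$, and $\kappa mr^2$ is bounded. It follows that $Dv_0=1-v_0^2+3n_0+O(r^{-2})$. We can therefore choose $b$ such that
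\begin{equation}
n_0\leq b/r\ ,\qquad Dv_0<1-v_0^2+3b/r\qquad(r\geq2r_1)\ ,
\end{equation}
and such that $v_0<\sqrt{1+6b/r}$ at $r=2r_1$. The last inequality persists. At a first point of equality we would have $p\leq v_0$, and so $D(v_0^2-6b/r)<-6b(v_0-p)/r\leq0$, which is impossible.

At the surface, eq.~\eqref{eqP} gives $v_0=(1-3p_s^2)/2p_s+O(R^{-2})$. Hence $p_s\geq\frac13-O(1/R)$, which proves the statement.

\section{Minimal density}\label{sec:density}

We return to the model \eqref{Polyakov} with an unrestricted core, and ask which fluids can form a star beyond Buchdahl's limit. Consider any sequence of data $(R,g,r_c)$ with
\begin{equation}
R/r_c\to\infty\ ,\qquad 1/y_s\to\sigma\in[0,\tfrac35)\ .
\label{limit}
\end{equation}
Positive $\sigma$ corresponds to a limiting value of $a_s/R$ between $8/9$ and $1$. The case $\sigma=0$ includes all surfaces on or below the neck.

\subsection{Critical solution}\label{sec:critical}

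We rescale the variables as
\begin{equation}
x=\frac rR\ ,\quad\xi=\frac{y_s(\ell_s-\ell)}{R}\ ,\quad\nu=\frac{\kappa mR^2}{y_s^2}\ ,\quad(\hat p,\hat q,\hat y,\hat w)=\frac{(p,q,y,w)}{y_s}\ .
\end{equation}
Where $x$ is bounded away from zero and $\hat y$ is bounded, $\eps\to0$ and $\hat w-\hat p\to0$. Eqs.~\eqref{eqw} and \eqref{eqy} then tend to the classical system
\begin{equation}
x_\xi=-\hat p\ ,\qquad2x\hat p_\xi=\nu x^2+\hat p^2-\sigma^2\ ,\qquad x\hat y_\xi=\hat y^2-4\hat y\hat p+2\hat p^2+\sigma^2\ ,
\label{cl}
\end{equation}
with $x=\hat y=1$ and $\hat p=p_0\equiv1-\sqrt{1-\sigma^2}$ at $\xi=0$. This system is regular also for $\sigma=0$. We write $\mu=\sigma^2-p_0^2$.

Take a constant $\nu>3\mu$. The solution is the known incompressible fluid around a negative mass \cite{Wyman,ABCG1,Matsuo}, which we continue regardless of the sign of $P$. It has $\hat p=\Pi(x)$, where
\begin{equation}
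\Pi^2=\sigma^2+\frac\beta x-\frac{\nu x^2}3\ ,\qquad\beta=\frac\nu3-\mu>0\ .
\label{Pi}
\end{equation}
For $Z=e^{\rho-\rho_s}$ we have $P=m(1/Z-1)$, and \eqref{rr} becomes $(Z/\Pi)_x=\nu x/2\Pi^3$. Thus
\begin{equation}
Z=\Pi\left[c+\frac\nu2\int_0^x\frac{x\,dx}{\Pi^3}\right]\ ,\qquad\hat y=Y(x)\equiv\Pi\Big(1+\frac{xZ_x}{Z}\Big)\ ,
\label{Z}
\end{equation}
where the constant $c=c(\nu,\sigma)$ is fixed by the surface data. There are three cases:
\begin{itemize}
\item If $c<0$, $Z$ vanishes at some $x_0>0$, where $Y\to\infty$.
\item If $c=0$, $Z\propto x^3$ and $Y/\Pi\to4$ as $x\to0$.
\item If $c>0$, $Z\propto x^{-1/2}$ and $Y/\Pi\to1/2$ as $x\to0$, so $\hat q$ becomes negative.
\end{itemize}
The condition $c=0$ is the one solved numerically in Ref.~\cite{Matsuo}.

The key step is a comparison with non-constant densities.

\medskip\noindent
\emph{Let $\Pi$ and $Y$ belong to a constant density with $c\leq0$. Consider a solution of \eqref{cl} with the same initial data and any bounded measurable $\nu(\xi)$. If $0\leq\hat p\leq\Pi(x)$, then $\hat y\geq Y(x)$. If moreover $c<0$, the solution has $x>x_0$ and cannot extend to $\xi=x_0^{-3}$.}
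\medskip

Along the reference solution, $V=Y-2\Pi$ obeys $xV_\xi=V^2-\sigma^2-3\beta/x$. If $V$ ever vanished it would stay negative afterward, which is incompatible with $c\leq0$. Hence $Y>2\Pi$, and
\begin{equation}
H(u)=\frac{Y^2+\sigma^2}{u}-4Y+2u
\end{equation}
is decreasing for $0<u\leq\Pi$. Along the other solution, where $x<1$,
\begin{equation}
x\frac{dY(x)}{d\xi}=\hat p\,H(\Pi)\leq Y^2-4Y\hat p+2\hat p^2+\sigma^2\ .
\end{equation}
So $x(\hat y-Y)_\xi\geq(\hat y+Y-4\hat p)(\hat y-Y)$. If $x$ stays at 1 on an initial interval, $\hat p=0$ there and $\hat y$ only grows. Gronwall's inequality now gives $\hat y\geq Y$. For $c<0$ this forces $x>x_0$. Finally, \eqref{cl} gives $(\hat y/x^4)_\xi\geq x_0^3(\hat y/x^4)^2$, which proves the last claim.

We next show that \emph{$c$ has a unique zero $\nu=\hat\nu(\sigma)$, and is negative below it and positive above it.} Let $\nu_1<\nu_2$ with $c(\nu_2)\leq0$. Then $\Pi_1\leq\Pi_2$, so $Y_1\geq Y_2$. If $c(\nu_1)\geq0$, $Y_1$ would be finite on $(0,1]$. This would require $c(\nu_2)=0$ and $\lim_{x\to0}Y_1/\Pi_1\geq4\sqrt{\beta_2/\beta_1}>4$, which is not among the three cases. Hence $c(\nu_1)<0$.

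It remains to see that $c$ changes sign. The identity $(\Pi^2)_x=(\sigma^2-\Pi^2-\nu x^2)/x$ turns \eqref{Z} into
\begin{equation}
c=\frac{Z-1}{\Pi}+\frac12\int_0^x\frac{\Pi^2-\sigma^2}{x\Pi^3}\,dx\ .
\label{c}
\end{equation}
For $\sigma>0$ we set $x=1$, and the equation for $\hat\nu$ is
\begin{equation}
\int_0^1\frac{\Pi^2-\sigma^2}{x\Pi^3}\,dx=0\ .
\label{crit}
\end{equation}
As $\beta\to0$, eq.~\eqref{Z} gives $2c\to3/\sigma-1/p_0$, which is negative for $\sigma<3/5$. The bounds $p_0^2+\beta(1-x)/x\leq\Pi^2\leq(\sigma^2+\beta)/x$ give $c\geq(\sigma^2+\beta)^{-1/2}-\sigma^2/\beta p_0$, which is positive for large $\beta$.

For $\sigma=0$ we have $Z_\xi=-1$ and $\hat p_\xi=\nu/2$ at the surface, and $\Pi^2=\nu(1-x^3)/3x$. The limit $x\to1$ of \eqref{c} is then
\begin{equation}
c=-\frac2\nu+\frac{B_0}{2\sqrt{3\nu}}\ ,\qquad B_0\equiv B(\tfrac16,\tfrac12)=\frac{\sqrt\pi\,\Gamma(1/6)}{\Gamma(2/3)}\ ,
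\end{equation}
so that
\begin{equation}
\hat\nu(0)=\gamma\equiv\frac{48}{B_0^2}\simeq0.904\ .
\label{gamma}
\end{equation}
We denote the critical value of $\beta$ by $\hat\beta(\sigma)=\hat\nu/3-\mu$.

\subsection{Lower bounds for general fluids}

The critical solution controls every semi-classical star.

\medskip\noindent
\emph{In the limit \eqref{limit}, any sequence of stars satisfies}
\begin{equation}
\liminf\frac{\kappa R^2\sup m}{y_s^2}\geq\hat\nu(\sigma)\ .
\label{lowm}
\end{equation}
\emph{If their densities are non-increasing outward, the value $\cB_c$ of $\cB$ at the core satisfies}
\begin{equation}
\liminf\frac{\cB_c}{Ry_s^2}\geq\hat\beta(\sigma)\ .
\label{lowB}
\end{equation}

A divergence in the classical limit does not by itself prove this, since vacuum energy removes the divergence. We need to know what the exact solution does afterward. Let $\bar m>0$ be an upper bound on the density, and define
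\begin{equation}
\theta=p/y\ ,\qquad\eta=r\sqrt{\kappa\bar m}/y\ ,\qquad\Theta=\theta_++\eta\ .
\end{equation}
For $\eps\leq1/4$ we have $2\eps pq-\eps(1-2\eps)q^2\leq p^2/2$, so \eqref{eqp} gives $p'\leq\kappa\bar mr^2+2p^2$. Where $\Theta<1/20$ we have $q>\frac{19}{20}y$. Eq.~\eqref{eqy} then gives $y'\geq y^2/2$, and
\begin{equation}
\Big(\log\frac yr\Big)'=\frac{(2-\eps)q^2-qy+1}{y}
\label{yr}
\end{equation}
is at least $y/2$. Therefore
\begin{equation}
\Theta'\leq y\left(\eta^2+2\theta_+^2-\tfrac12\Theta\right)\leq-\tfrac25\,y\Theta\ ,\qquad(\log r)'\geq-y\Theta\geq\tfrac52\Theta'\ .
\end{equation}
It follows that \emph{if $\Theta<1/20$ on a sphere of radius $r_1$, then}
\begin{equation}
\Theta<1/20\ ,\qquad q>0\ ,\qquad r\geq e^{-1/8}r_1
\label{trap}
\end{equation}
\emph{at all deeper points, as long as $r\geq2\sqrt\alpha$.}

Suppose now that \eqref{lowm} fails. Along a subsequence $\nu(\xi)\leq\bar\nu$, where we may take $3\mu<\bar\nu<\hat\nu$. Let $\Pi$ and $x_0$ belong to $\bar\nu$, and fix a large number $\Lambda$. Follow each star inward until one of the conditions
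\begin{equation}
x=x_0/2\ ,\qquad x=2\ ,\qquad\xi=x_0^{-3}\ ,\qquad\hat y=\Lambda
\label{stop}
\end{equation}
is met. This happens before the core is reached, since $r_c/R\to0$.

Up to that point, $x$, $\hat w$, $\hat y$ and their derivatives are uniformly bounded. Along a further subsequence they converge uniformly, the stopping points converge, and $\nu$ converges weakly. The equations are linear in $\nu$, so the limit solves \eqref{cl}. It has $\hat p\geq0$ because $w>0$. It also obeys
\begin{equation}
\left[x(\hat p^2-\sigma^2)\right]_\xi=\nu x^2\hat p\ ,
\label{mass}
\end{equation}
and so $\nu\leq\bar\nu$ gives $\hat p\leq\Pi(x)$. The comparison of Section~\ref{sec:critical} excludes the first three conditions in \eqref{stop}. At the stopping point we therefore have $\hat y=\Lambda$, and
\begin{equation}
\Theta\leq\frac{\Pi(x_0)+\sqrt{\bar\nu}+o(1)}{\Lambda}<\frac1{20}
\end{equation}
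if $\Lambda$ was chosen large enough. By \eqref{trap} the solution never reaches $r_c$. This contradiction proves \eqref{lowm}.

Suppose next that $\cB_c/Ry_s^2\leq\beta$ along a subsequence, with $0<\beta<\hat\beta$. Put $\bar\nu=3(\beta+\mu)$ and stop the stars as in \eqref{stop}. The monotonicity of $\cB$ gives
\begin{equation}
x(\hat w^2-y_s^{-2})+\tfrac13\nu x^3\leq\beta\ ,\qquad\hat y\leq3\sqrt{1+6\beta/x}\ .
\label{apriori}
\end{equation}
The first inequality bounds $\nu$, so we can pass to the limit as before. There $U=\beta-x(\hat p^2-\sigma^2)$ satisfies $U\geq\nu x^3/3$, and \eqref{mass} gives $(U/x^3)_\xi\geq0$. Hence $U\geq\bar\nu x^3/3$, which is again $\hat p\leq\Pi(x)$. So $\hat y$ reaches $\Lambda$ with $x\geq x_0/2$. For large $\Lambda$ this contradicts the second inequality in \eqref{apriori}, and \eqref{lowB} is proved.

\subsection{Incompressible fluid}\label{sec:exist}

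We now prove that stars beyond Buchdahl's limit exist and saturate these bounds.

\medskip\noindent
\emph{For all sufficiently late members of any sequence \eqref{limit}, there is an incompressible star whose pressure rises monotonically from the surface to a finite value at the core, with}
\begin{equation}
\frac{\kappa mR^2}{y_s^2}\to\hat\nu(\sigma)\ ,\qquad\frac{\cB_c}{Ry_s^2}=\hat\beta(\sigma)\,e^{O(\alpha/r_c^2)}+o(1)\ .
\label{sharp}
\end{equation}
Thus \eqref{lowm} is always sharp. The bound \eqref{lowB} is sharp for $r_c\gg\sqrt\alpha$, and sharp up to a bounded factor otherwise.

Fix $3\mu<\nu_-<\hat\nu<\nu_+$, and integrate the exact equations inward with constant $\nu$. The pressure $P=m(e^{\rho_s-\rho}-1)$ grows as long as $q>0$. Let $A$ be the set of $\nu\in[\nu_-,\nu_+]$ for which $q$ reaches zero strictly before $r$ reaches $r_c$. By \eqref{eqq} the first zero of $q$ is transversal, so $A$ is relatively open.

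Late in the sequence, continuous dependence on parameters gives $\nu_+\in A$, because $c(\nu_+)>0$. The solution for $\nu_-$ follows its classical limit, with $q>0$, until $\Theta<1/20$. So $\nu_-\notin A$ by \eqref{trap}. It follows that $\nu_*=\inf A$ is not in $A$.

For $\nu\in A$, consider the segment from the surface to the first zero of $q$. We claim that these segments are bounded uniformly in $\nu$, for fixed $(R,g,r_c)$. By \eqref{trap} with $\bar m=m$, they have $\Theta\geq1/20$.
\begin{itemize}
\item Where $p\leq0$ we have $\eta\geq1/20$, so $P\leq y^2/\kappa r^2\leq400\,m$. Since $r^2/2+\alpha\rho$ decreases inward, $r^2\leq R^2+2\alpha\log401$. As $r$ grows inward only where $p<0$, this holds on the whole segment.
\item Where $\eta\geq1/40$, $y$ is bounded. Where $\eta<1/40$ we have $p>y/40$ and $0\leq q\leq y$, and \eqref{yr} gives $(\log(y/r))'\leq2y\leq-80(\log r)'$. Since $r\geq r_c$, $y$ is bounded there too.
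\item Consequently $P$ and $\rho$ are bounded. The length is bounded because $(\log re^\rho)'\leq-1$.
\end{itemize}
We can therefore let $\nu\to\nu_*$ within $A$. The limiting segment has $r\geq r_c$, $q\geq0$ and $\Theta\geq1/20$, and it ends with $q=0$. Since $\nu_*\notin A$, it reaches $r_c$, and so it gives a star. Letting $\nu_\pm\to\hat\nu$ slowly enough along the sequence proves the first relation in \eqref{sharp}.

For the second, fix a small $x_1>0$. Down to $x=x_1$ these stars converge to the critical solution, on which $rn/Ry_s^2=\hat\beta$. Further in, the monotonicity of $re^\eps n_+$ gives $n/y_s^2\geq\hat\beta/2x$. For $x\leq x_1$, with $x_1$ small enough, we obtain in turn
\begin{equation}
\hat y^2\geq\hat w^2\geq\frac{\hat\beta}{4x}\ ,\qquad\eta<\frac1{40}\ ,\qquad w\geq p>\frac y{40}\ ,\qquad n\geq\frac{w^2}2\ .
\label{inner}
\end{equation}
So $r$ keeps decreasing, and meets $r_c$ only at the end of the segment. There $q=0$ and $v=-w<0$, so that $\cB_c=r_ce^{\eps}n$. By \eqref{eqn},
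\begin{equation}
D\log(rn)=-\frac{\eps q}{n}\left[n+\tfrac23\kappa mr^2+(1-\eps)wq\right]\ .
\end{equation}
By \eqref{inner}, this is bounded in modulus by a numerical constant times $\eps p$. Hence $\log(rn)$ changes by $O(\int\eps\,dr/r)=O(\alpha/r_c^2)$ between $x_1$ and the core. This completes the proof.

\subsection{Surface around the neck}

For $\sigma=0$ we have $y_s/gR\to1$, and the sharp bounds take the closed form
\begin{equation}
\kappa\sup m\geq\frac{48}{B_0^2}\,g^2\,[1-o(1)]\ ,\qquad
\cB_c\geq\frac{16}{B_0^2}\,g^2R^3\,[1-o(1)]\ .
\label{closed}
\end{equation}
The first holds for every perfect fluid. Since $\alpha g^2=1$ at the neck, $\gamma/\kappa\alpha$ is the threshold density for the surface of a large star to reach the neck. For denser fluids, \eqref{closed} determines how far below the neck the surface can be.

For $1\ll gR\ll R/\sqrt\alpha$, eq.~\eqref{surface} gives $g^2R^2\simeq R/4(R-a_s)$. The second bound is then $R^2/(R-a_s)$ times $4/B_0^2\simeq0.075$. The bound of Ref.~\cite{Matsuo} on $2G$ times the negative mass, derived for constant density, has the same form with the coefficient $256/675\pi^2\simeq0.038$.

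As a check, which is not part of the proof, we compare \eqref{closed} with the numerical values reported in Ref.~\cite{HM} for $\alpha=0.05$ and $R\simeq10.02$. On the neck, the lowest admissible density found there is $\kappa m\simeq18.1$, while $\gamma/\alpha\simeq18.08$. For a surface at a tortoise distance $3.315$ below the neck, $\kappa m=25$ was found to be too small and $25.2$ to be sufficient. The near-neck approximation $e^\rho\dot\rho\simeq1/2R$ gives $\alpha g^2\simeq e^{3.315/R}$, and hence $\gamma g^2\simeq25.18$.

We can also compute the proper depth and the volume of the stars of Section~\ref{sec:exist} for $\sigma=0$. By \eqref{inner}, the region $x<x_1$ contributes only $O(x_1^{3/2})$ to $\xi$. Up to factors $1+o(1)$, therefore,
\begin{equation}
\Delta\ell=\frac1g\int_0^1\frac{dx}{\Pi}=\frac{\pi B_0}{12\,g}\ ,\qquad
\mathcal V=\frac{4\pi R^2}{g}\int_0^1\frac{x^2dx}{\Pi}=\frac{4\pi R^2}{\gamma g}\ .
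\end{equation}
For a surface on the neck, $\Delta\ell\simeq1.91\sqrt\alpha$, independently of $R$.

Finally, assign to the fluid the entropy density $(m+P)/T$ as in Ref.~\cite{HM}, with the local temperature $T=(g/2\pi)e^{\rho_s-\rho}$. This density is the constant $2\pi m/g$, and to the same accuracy
\begin{equation}
S=\frac{2\pi m}{g}\,\mathcal V=\frac{8\pi^2R^2}{\kappa}=\frac{4\pi R^2}{4G}\ .
\end{equation}
The approximate agreement with the Bekenstein--Hawking entropy seen numerically in Ref.~\cite{HM} thus becomes exact in the limit. Area laws of this kind are known for matter held near its Schwarzschild radius \cite{PVI,Oppenheim}.

\section{Conclusion and discussions}\label{sec:conclusion}

\subsection{Summary}

In the 2-dimensional model of vacuum energy, no fluid of bounded density develops a horizon or an infinite pressure at a finite macroscopic radius. Outside a small core, large stars exist for every position of the surface beyond Buchdahl's limit. The least possible value of their maximal density is fixed by \eqref{crit} and \eqref{gamma}, and the incompressible fluid attains it.

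For non-increasing density, the inequality \eqref{intro} shows that any finite violation of the classical limit has to be supported by the core. No fixed regularization in the class \eqref{class} can provide this support for arbitrarily large stars.

\subsection{Comments}

Removing the divergence of the pressure is not enough to make a regular star. Where the classical pressure would diverge, the semi-classical solution continues, but by \eqref{trap} it never approaches the center. Solutions that do approach the center need a large $\cB_c$, much as classical solutions inside Buchdahl's radius need a repulsive center \cite{ST}.

This is consistent with the numerical solutions of Refs.~\cite{HM,ABCG1,ABCG2}, whose pressure is finite at the boundary of the core. Our bounds show how they must scale. At fixed $r_c$, the local scale at the core grows at least in proportion to $R$, and in proportion to $R^3$ for a surface on the neck. The regularizations of Ref.~\cite{ABCG2} vary from star to star, so Section~\ref{sec:regular} does not apply to them. All the other bounds apply outside their cores.

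\subsection{Outlook}

We have assumed isotropic, non-negative pressure, and we have not studied stability. Our results are also specific to the model of vacuum energy. Regular stars beyond Buchdahl's limit have been found numerically with a 4-dimensional approximation to the vacuum energy \cite{ABCG3}, to which our proofs do not apply. The derivation of \eqref{lowm}, however, uses the model only at radii comparable to $R$. It would be interesting to know whether an estimate like \eqref{trap} holds for 4-dimensional fields, since it would lead to the same minimal density above the neck.

\begin{thebibliography}{99}
\itemsep 0pt

\bibitem{Buchdahl} H.~A.~Buchdahl, ``General Relativistic Fluid Spheres,'' Phys.\ Rev.\ {\bf 116}, 1027 (1959).

\bibitem{Bondi} H.~Bondi, ``Massive spheres in general relativity,'' Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 282}, 303 (1964).

\bibitem{KS} P.~Karageorgis and J.~G.~Stalker, ``Sharp bounds on $2m/r$ for static spherical objects,'' Class.\ Quant.\ Grav.\ {\bf 25}, 195021 (2008).

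\bibitem{Bilayer} J.~Arrechea, C.~Barcel\'o, G.~Garc\'ia-Moreno and J.~Polo-G\'omez, ``Beyond Buchdahl's limit: bilayered stars and thin-shell configurations,'' arXiv:2411.14018.

\bibitem{DFU} P.~C.~W.~Davies, S.~A.~Fulling and W.~G.~Unruh, ``Energy-Momentum Tensor Near an Evaporating Black Hole,'' Phys.\ Rev.\ D {\bf 13}, 2720 (1976).

\bibitem{Fabbri} A.~Fabbri, S.~Farese, J.~Navarro-Salas, G.~J.~Olmo and H.~Sanchis-Alepuz, ``Semiclassical zero-temperature corrections to Schwarzschild spacetime and holography,'' Phys.\ Rev.\ D {\bf 73}, 104023 (2006) [hep-th/0512167].

\bibitem{HM1} P.~M.~Ho and Y.~Matsuo, ``Static Black Holes With Back Reaction From Vacuum Energy,'' arXiv:1703.08662.

\bibitem{HM} P.~M.~Ho and Y.~Matsuo, ``Static Black Hole and Vacuum Energy: Thin Shell and Incompressible Fluid,'' JHEP {\bf 03}, 096 (2018) [arXiv:1710.10390].

\bibitem{ABCG1} J.~Arrechea, C.~Barcel\'o, R.~Carballo-Rubio and L.~J.~Garay, ``Semiclassical constant-density spheres in a regularized Polyakov approximation,'' Phys.\ Rev.\ D {\bf 104}, 084071 (2021) [arXiv:2105.11261].

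\bibitem{ABCG2} J.~Arrechea, C.~Barcel\'o, R.~Carballo-Rubio and L.~J.~Garay, ``Semiclassical relativistic stars,'' Sci.\ Rep.\ {\bf 12}, 15958 (2022) [arXiv:2110.15808].

\bibitem{Matsuo} Y.~Matsuo, ``Interior of Schwarzschild in semiclassical gravity,'' arXiv:2603.25683.

\bibitem{RST} J.~G.~Russo, L.~Susskind and L.~Thorlacius, ``The Endpoint of Hawking radiation,'' Phys.\ Rev.\ D {\bf 46}, 3444 (1992).

\bibitem{PP} R.~Parentani and T.~Piran, ``The Internal geometry of an evaporating black hole,'' Phys.\ Rev.\ Lett.\ {\bf 73}, 2805 (1994) [hep-th/9405007].

\bibitem{Wyman} M.~Wyman, ``Radially Symmetric Distributions of Matter,'' Phys.\ Rev.\ {\bf 75}, 1930 (1949).

\bibitem{PVI} F.~Pretorius, D.~Vollick and W.~Israel, ``An operational approach to black hole entropy,'' Phys.\ Rev.\ D {\bf 57}, 6311 (1998).

\bibitem{Oppenheim} J.~Oppenheim, ``Area scaling entropies for gravitating systems,'' Phys.\ Rev.\ D {\bf 65}, 024020 (2002).

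\bibitem{ST} J.~Smoller and B.~Temple, ``Solutions of the Oppenheimer--Volkoff Equations Inside 9/8ths of the Schwarzschild Radius,'' Commun.\ Math.\ Phys.\ {\bf 184}, 597 (1997).

\bibitem{ABCG3} J.~Arrechea, C.~Barcel\'o, R.~Carballo-Rubio and L.~J.~Garay, ``Ultracompact horizonless objects in order-reduced semiclassical gravity,'' Phys.\ Rev.\ D {\bf 109}, 104056 (2024) [arXiv:2310.12668].

\end{thebibliography}
\end{document}
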